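\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Ql{\overline{\mathbb Q}_\ell}
\def\g{{\mathfrak g}}
\def\s{{\mathfrak s}}
\def\cF{{\mathcal F}}
\def\tr{{\rm tr\,}}
\def\diag{{\rm diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Monodromy of exponential sums]{The cycle at infinity and the monodromy of exponential sums of indecomposable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution of the sums $\sum_{x \bmod p}e^{2\pi i af(x)/p}$, where a polynomial $f$ is fixed and $a$ varies, is governed by a monodromy group. Katz computed this group when the critical values of $f$ are in general position. We remove all assumptions on critical values. If $f$ is indecomposable, has degree $n\geq 4$, and is not linearly equivalent to a power or to a Chebyshev polynomial, then the derived group of its identity component is ${\rm Sp}_{n-1}$ or ${\rm SL}_{n-1}$, according as $f$ is or is not linearly equivalent to an odd polynomial. This gives the limiting distribution of the absolute values of the sums for all such $f$.
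\end{abstract}

\maketitle

\section{Introduction}

Almost forty years ago, in \cite{k1}, \cite{k2}, Katz began the study of the following problem: for a given polynomial $f\in \Z[x]$ of degree $n$ and large primes $p$, determine the monodromy group of the family of sums
\begin{equation}\label{sum}
W(a;p)=\frac{1}{\sqrt p}\sum_{x \bmod p}e^{2\pi i af(x)/p},\qquad a\in \F_p^*.
\end{equation}
By the work of Deligne \cite{de}, this subgroup of ${\rm GL}_{n-1}$ controls the distribution of the sums. It is needed, for instance, in estimates for averages of exponential sums over composite moduli (\cite{fm}, \cite{ks}).

The problem has a counterpart in the theory of differential equations. For $f\in\C[x]$ consider the integrals
\begin{equation}\label{int}
\int e^{tf(x)}x^{j-1}dx,\qquad 1\leq j\leq n-1,
\end{equation}
taken along an infinite contour on which the integrand decays at both ends. They satisfy a linear differential system of rank $n-1$ over $\C(t)$. Let $G(f)$ be its differential Galois group, and let $\g(f)\subseteq \mathfrak{sl}_{n-1}$ be the derived algebra of the Lie algebra of $G(f)$. By a theorem of Katz, recalled in Section 2, the monodromy group of \eqref{sum} gives the same derived algebra for all large $p$. So the problem is to compute $\g(f)$.

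Polynomials $f$ and $\mu\circ f\circ \nu$, where $\deg\mu=\deg\nu=1$, are called {\it linearly equivalent}. They have the same algebra $\g(f)$. A polynomial is {\it indecomposable} if it is not a composition of two polynomials of degree greater than one. For $n\geq 4$ there are three known reasons for $\g(f)$ to be smaller than $\mathfrak{sl}_{n-1}$. If $f$ is decomposable, then the system is reducible. It is also reducible if $f$ is linearly equivalent to $x^n$ or to the Chebyshev polynomial $T_n$. Finally, if $f$ is odd, then $\g(f)$ preserves an alternating form.

In the opposite direction, Katz proved that $\g(f)=\mathfrak{sl}_{n-1}$ if $f$ has $n-1$ distinct critical values and these satisfy no non-trivial relation $c_1+c_2=c_3+c_4$. He also proved a symplectic analogue (\cite{k2}, Sections 7.9, 7.10). Some special families, such as binomials, can be treated by his theory of hypergeometric sheaves. Conditions on critical values reappear in \cite{fm}, \cite{ks} and, for quartic polynomials, in \cite{fj}. Without such conditions, Kowalski and Soundararajan \cite{ks} showed that for indecomposable $f$ the fourth moment of \eqref{sum} either tends to $2$ or is at least $3+o(1)$ on a set of primes of positive density. As far as we know, it has remained open which alternative holds for a given $f$, and which algebras can occur. The method of Katz rests on the torus generated by the exponentials $e^{ct}$, where $c$ runs over the critical values. This torus says little when $f$ has, for example, only two critical values.

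We prove that the three reasons listed above are the only ones.

\begin{theorem}\label{t1}
Let $f\in\C[x]$ be an indecomposable polynomial of degree $n\geq 4$ which is not linearly equivalent to $x^n$ or to $T_n$. Then $\g(f)=\mathfrak{sp}_{n-1}$ if $f$ is linearly equivalent to an odd polynomial, and $\g(f)=\mathfrak{sl}_{n-1}$ otherwise.
\end{theorem}

For exponential sums this gives the following statement.

\begin{theorem}\label{t2}
Let $f\in\Z[x]$ satisfy the assumptions of Theorem \ref{t1}. Set $K={\rm USp}(n-1)$ if $f$ is linearly equivalent to an odd polynomial, and $K={\rm SU}(n-1)$ otherwise. Then for every integer $k\geq 1$
$$\frac{1}{p}\sum_{a\in\F_p^*}|W(a;p)|^{2k}=\int_K|\tr g|^{2k}dg+O_{f,k}(p^{-1/2}).$$
In particular, as $p\to\infty$, the distribution of $|W(a;p)|$ tends to the distribution of $|\tr g|$ for the Haar probability measure on $K$.
\end{theorem}

For example, the congruence $f(x_1)+f(x_2)\equiv f(x_3)+f(x_4) \pmod p$ has $p^3+3p^2+O(p^{3/2})$ solutions in the first case and $p^3+2p^2+O(p^{3/2})$ in the second. This decides the alternative of \cite{ks} for these polynomials.

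Our approach comes from the theory of polynomial decompositions, in the form used by Pakovich \cite{pa} for the polynomial moment problem (see also \cite{pm}; the idea goes back to Ritt and Schur). Near infinity a polynomial is indistinguishable from $x^n$, so its monodromy group contains a cycle of length $n$. Hence every invariant structure is described by residues modulo $n$, and what survives can be examined by comparing coefficients. In \cite{pa} the structures in question are imprimitivity systems. Here they are invariant bilinear forms, decompositions into tensor products, and systems of weights.

Over a finite field the cycle at infinity is accompanied by a Frobenius element whose eigenvalues are Gauss sums. Taking their valuations, as in Serre's theory of Frobenius tori \cite{se}, we find in $\g(f)$ a large commutative subalgebra which depends only on $n$. It replaces the torus of critical values. Together with a description of invariant forms, it determines $\g(f)$ unless $n=9$ or $n=10$. These two degrees are settled by a comparison of coefficients.

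Section 2 collects the consequences of the existence of the cycle at infinity. In Section 3 we classify the Lie algebras compatible with them. Section 4 deals with degrees nine and ten, and Section 5 completes the proofs.

\section{Consequences of the cycle at infinity}

Throughout, $N=n-1$. In Sections 2 and 4 we assume, as we may, that $f$ is monic and has no term $x^{n-1}$.

\subsection{The differential system}
Let
$$x(w)=w+\sum_{k\geq 2}u_kw^{1-k}$$
be the solution of $f(x)=w^n$ near infinity. Define the Grunsky coefficients $c_{ij}=c_{ji}$ by
\begin{equation}\label{gr}
\sum_{i,j\geq 1}c_{ij}w^{-i}v^{-j}=-\log\frac{x(w)-x(v)}{w-v}=-\log\Big(1-\sum_{i,j\geq 1}u_{i+j}w^{-i}v^{-j}\Big).
\end{equation}
The Faber polynomial $F_j$ is the polynomial of degree $j$ satisfying
\begin{equation}\label{fab}
F_j(x(w))=w^j+j\sum_{i\geq 1}c_{ij}w^{-i}
\end{equation}
(see \cite{po}, Section 3.1). Since $F_n=f$, we have
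\begin{equation}\label{cin}
c_{in}=0,\qquad i\geq 1.
\end{equation}

\begin{lemma}\label{coef}
If $f$ is not linearly equivalent to a power, then there exists $k$, $2\leq k\leq N$, such that $c_{i,k-i}\neq 0$ for all $1\leq i<k$, and at most one of the numbers $c_{i,2k-i}$, $1\leq i\leq k$, vanishes.
\end{lemma}

\begin{proof}
If $u_2=\dots=u_N=0$, then $f=x^n+{\rm const}$. Otherwise, let $k$ be the least index with $u_k\neq 0$. Then \eqref{gr} gives $c_{i,k-i}=u_k$ for $1\leq i<k$, and $c_{i,2k-i}=u_{2k}+\frac{i-1}{2}u_k^2$ for $1\leq i\leq k$.
\end{proof}

We replace integrals \eqref{int} by their linear combinations $y_j=\frac1j\int e^{tf}dF_j$, $1\leq j\leq N$.

\begin{lemma}
The vector $y=(y_j)$ satisfies the system
\begin{equation}\label{sys}
ty'=(tA-D)y,\qquad D=\diag(j/n),\quad A_{j,n-i}=-(i+j)c_{ij}\quad (1\leq i,j\leq N).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{fab},
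$$\frac1j f\,dF_j-\frac1n F_j\,df=-\sum_{i\geq 1}(i+j)c_{ij}w^{n-i-1}dw=-\sum_{i=1}^{N}(i+j)c_{ij}\frac{dF_{n-i}}{n-i}.$$
The second equality holds because the difference of its sides is a polynomial form which is $O(x^{-1})dx$ at infinity. It remains to multiply by $te^{tf}$ and to integrate, using $\int tF_je^{tf}df=-jy_j$.
\end{proof}

\begin{corollary}\label{odd}
If $f$ is odd, then $\g(f)\subseteq\mathfrak{sp}_N$.
\end{corollary}

\begin{proof}
In this case $n$ is odd, and $c_{ij}=0$ for odd $i+j$. Hence $A$ and $D-\frac12$ lie in the symplectic algebra of the alternating form $\sum_j(-1)^jy_j\tilde y_{n-j}$. So the system satisfied by $t^{1/2}y$ has symplectic Galois group.
\end{proof}

We will need the local solutions of \eqref{sys}. For the standard notions of differential Galois theory used below we refer to \cite{ps}. No two eigenvalues of $D$ differ by an integer, so there is a fundamental matrix
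\begin{equation}\label{y0}
Y_0=\Phi(t)\,t^{-D},
\end{equation}
where $\Phi$ is entire and invertible and $\Phi(0)=I$. The monodromy $\gamma_0\in G(f)$ around zero is diagonal in this basis. Its eigenvalues are the $n$th roots of unity other than $1$.

Now let $x_0$ be a critical point of $f$, and write $f=c+z^e$ in a local coordinate $z$ at $x_0$. For each $l$, $1\leq l<e$, the saddle point method gives a formal solution $e^{ct}t^{-l/e}(v+O(1/t))$, where $v_j$ is the coefficient of $z^l$ in $F_j/j$. The $N$ vectors $v$ obtained from all pairs $(x_0,l)$ are independent, since a polynomial of degree less than $n$ whose derivative is divisible by $f'$ is constant. Thus there is a formal fundamental matrix
\begin{equation}\label{yi}
Y_\infty=\Psi\, t^{-\Lambda}e^{tC},\qquad \Psi\in{\rm GL}_N(\C[[1/t]]),\quad \Lambda=\diag(l/e),\quad C=\diag(c).
\end{equation}
In this basis $G(f)$ contains the formal monodromy $\gamma_\infty=e^{2\pi i\Lambda}$. It also contains the matrices $e^{\tau C}$, $\tau\in\C$, which belong to the exponential torus.

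\subsection{The curves $f(x)=f(y)$ and $f(x)+f(y)=c$}
Powers and Chebyshev polynomials enter through the following classical result.

\begin{theorem}[\cite{f1}, Theorem 1]\label{fried}
If $f$ satisfies the assumptions of Theorem \ref{t1}, then $(f(x)-f(y))/(x-y)$ is irreducible over $\C$. Equivalently, the monodromy group of $f$ is doubly transitive.
\end{theorem}

The next proof uses the link with difference sets found by Fried \cite{f2}, and the known parity argument showing that $-1$ is not a multiplier of a non-trivial cyclic difference set (see \cite{ba}).

\begin{lemma}\label{plus}
Let $f$ satisfy the assumptions of Theorem \ref{t1}. If $f(x)+f(y)-c$ is reducible for some $c\in\C$, then $f$ is linearly equivalent to an odd polynomial.
\end{lemma}

\begin{proof}
We may assume that $c=0$. Put $s=w^n$ and $\eta=e^{\pi i/n}$. The roots of $f(x)=s$ and of $f(y)=-s$ are $x(\eta^{2i}w)$ and $x(\eta^{2j+1}w)$, where $i,j\in\Z/n$. The irreducible factors of $f(x)+f(y)$ correspond to the orbits of the Galois group over $\C(s)$ on the pairs $(i,j)$. By Theorem \ref{fried}, each of the two permutation characters is the sum of the trivial character and an irreducible one. So there are at most two orbits, and by assumption there are exactly two.

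Each orbit is invariant under the cycle at infinity, and therefore has the form $\{(i,j): j-i\in E\}$. Choose the orbit with $\kappa=|E|\leq n/2$. By double transitivity, every non-zero residue has the same number $\lambda$ of representations $d-d'$ with $d,d'\in E$. Hence
\begin{equation}\label{ds}
\kappa(\kappa-1)=\lambda(n-1).
\end{equation}
This excludes $\kappa=n/2$. So the two factors have different degrees, and the exchange of $x$ and $y$ preserves each of them. This means that $E=-1-E$.

The involution $(d,d')\mapsto(-1-d',-1-d)$ acts on the representations of a residue $h\neq 0$. Its fixed points correspond to the solutions $d\in E$ of $2d+1=h$. The number of these solutions is therefore congruent to $\lambda$ modulo $2$. It is zero for some $h\neq0$, since $\kappa<n-1$, so it is even for all $h\neq 0$.

If $n$ is even, this gives $E=E+n/2$. Then $\lambda=\kappa$, contrary to \eqref{ds}. If $n$ is odd, it gives $E=\{(n-1)/2\}$. The corresponding factor is then linear and vanishes at $(x(w),x(-w))$. Therefore it equals $x+y$, and $f$ is odd.
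\end{proof}

\subsection{Reduction to finite fields and Gauss sums}
Fix a prime $\ell$ and an isomorphism $\Ql\cong\C$. Let $\F$ be a finite field of characteristic $p>n$, $p\neq\ell$, let $\psi$ be a non-trivial additive character of $\F$, and let $f\in\F[x]$ have degree $n$. Denote by $\cF$ the restriction to ${\mathbb G}_m$ of the Fourier transform of ${\mathcal K}=f_*\Ql/\Ql$. It is lisse of rank $N$, pure of weight one, and tame at zero, and its slopes at infinity are at most one (\cite{k2}, Chapter 7). Its trace function is $-S(t)$, where
$$S(t)=\sum_{x\in\F}\psi(tf(x)),$$
and the same holds over finite extensions of $\F$. Let $G_{\rm geom}\subseteq G_{\rm arith}$ be the Zariski closures of the images of the geometric and arithmetic fundamental groups.

We use the following special case of the comparison theorem of Katz. The groups on both sides are reductive here, because the direct image of a constant sheaf under a finite map of smooth curves is semisimple.

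\begin{theorem}[\cite{k2}, Chapter 14, Theorem 14.10]\label{katz}
Let $R\subset\C$ be a finitely generated ring and $f\in R[x]$. There exists a non-zero $\Delta\in R$ such that, for every homomorphism from $R[1/\Delta]$ to a finite field $\F$ and every $\psi$, the derived algebra of ${\rm Lie}\,G_{\rm geom}$ is conjugate in $\mathfrak{gl}_N$ to $\g(f)$.
\end{theorem}

Write $\langle\cdot\rangle$ for the fractional part, and for $a\in(\Z/n)^*$ set
$$B_a=\diag\left(\left\langle \frac{aj}{n}\right\rangle-\frac12\right)_{1\leq j\leq N}.$$

\begin{proposition}\label{main}
Let $f$ satisfy the assumptions of Theorem \ref{t1}. Then $\g(f)$ acts irreducibly and, in a suitable basis, contains all the matrices $B_a$. If $\g(f)$ preserves a non-zero bilinear form, then $f$ is linearly equivalent to an odd polynomial.
\end{proposition}

\begin{proof}
Let $R$ be generated by the coefficients of $f$. By Theorem \ref{fried}, Lemma \ref{plus}, and elimination theory, we can choose $\Delta$ in Theorem \ref{katz} with two further properties. First, every reduction of $(f(x)-f(y))/(x-y)$ is absolutely irreducible. Second, if $f$ is not linearly equivalent to an odd polynomial, then $f(x)+f(y)-c$ is irreducible over $\overline\F$ for all $c\in\overline\F$. Fix a reduction with $p\equiv 1\pmod n$. It is enough to prove the statements for the derived algebra of ${\rm Lie}\,G_{\rm geom}$.

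Over an extension $\F_q$ of $\F$ we have
\begin{equation}\label{m2}
\sum_{t\neq 0}|S(t)|^2=q\,\#\{f(x)=f(y)\}-q^2=q^2+O(q^{3/2}).
\end{equation}
Hence, by \cite{de}, the group $G_{\rm geom}$ is irreducible.

\smallskip
\noindent{\it The matrices $B_a$.}
Since $H^*_c({\mathbb A}^1_{\overline\F},{\mathcal K})=0$, the restriction of $\cF$ to the decomposition group at zero is a local Fourier transform of the restriction of ${\mathcal K}$ to the decomposition group at infinity (\cite{la}, Sections 2.3, 2.4). The latter restriction is the same for $f$ and for $x^n$, because $f=w^n$ with $1/w$ a local parameter defined over $\F$. For $x^n$ the sheaf $\cF$ is the sum of the rank one sheaves with trace functions $-g(\chi^j)\chi^{-j}(t)$, $1\leq j\leq N$. Here $\chi$ is a character of $\F^*$ of order $n$, and $g(\chi^j)$ is the Gauss sum.

Thus there is a basis in which the inertia group at zero is diagonal and $G_{\rm arith}$ contains a matrix $\diag(\alpha_j)$, where $\alpha_j$ equals $g(\chi^j)$ up to a root of unity. The Lie algebra of the algebraic group generated by this matrix consists of all $\diag(d_j)$ such that $\sum m_jd_j=0$ whenever $\prod\alpha_j^{m_j}=1$, $m_j\in\Z$. So it contains $\diag(v(\alpha_j))$ for every valuation $v$. Since $p\equiv1\pmod n$, Stickelberger's theorem (\cite{wa}, Section 6.2) provides for each $a\in(\Z/n)^*$ a suitably normalized $p$-adic valuation with $v(g(\chi^j))=\langle aj/n\rangle$ for all $j$. Therefore
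$$B_a+\tfrac12\in{\rm Lie}\,G_{\rm arith}.$$

\smallskip
\noindent{\it Irreducibility.}
By Clifford's theorem, the representation of the identity component of $G_{\rm arith}$ is a sum of irreducible ones. Since $B_1$ has simple spectrum, the summands are pairwise non-isomorphic, and each is spanned by basis vectors. The geometric fundamental group permutes them transitively, and the inertia group at zero fixes each of them. We obtain a connected \'etale covering of ${\mathbb A}^1_{\overline\F}$ of degree less than $p$, and such a covering is trivial.

So ${\rm Lie}\,G_{\rm arith}$ is irreducible, and hence is the sum of a semisimple algebra $\g$ and an algebra of scalars. As $G_{\rm arith}/G_{\rm geom}$ is commutative, $\g$ is also the derived algebra of ${\rm Lie}\,G_{\rm geom}$. Since $\tr B_a=0$, we have $B_a\in\g$.

\smallskip
\noindent{\it Bilinear forms.}
A non-zero $\g$-invariant form is non-degenerate and unique up to a scalar. It therefore gives, over $\overline\F$, a quotient ${\mathcal L}$ of $\cF\otimes\cF$ of rank one with $\cF\cong\cF^\vee\otimes{\mathcal L}$. The characters of the inertia group at zero on $\cF$, and on $\cF^\vee$, are all characters of order dividing $n$ except the trivial one. No non-trivial twist preserves this set, so ${\mathcal L}$ is unramified at zero. Its slope at infinity is at most one. Hence ${\mathcal L}$ is the Artin--Schreier sheaf attached to $\psi(ct)$ for some $c\in\overline\F$. Consequently, over fields $\F_q$ containing $\F(c)$, the number
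$$\sum_{t\neq 0}S(t)^2\psi(-ct)=q\,\#\{f(x)+f(y)=c\}-q^2$$
has absolute value $q^2+O(q^{3/2})$. By the Weil bound, $f(x)+f(y)-c$ is reducible over $\overline\F$. By the choice of $\Delta$, the polynomial $f$ is then linearly equivalent to an odd one.
\end{proof}

\section{Irreducible Lie algebras containing the matrices $B_a$}

The polynomial $f$ plays no role in this section. We prove the following statement.

\begin{theorem}\label{lie}
Let $n\geq4$, and let $\g\subseteq\mathfrak{sl}_N$ be an irreducible Lie algebra which contains all the $B_a$ and preserves no non-zero symmetric form. Then either $\g=\mathfrak{sl}_N$, or $\g$ is conjugate to $\mathfrak{sp}_N$, or $n\in\{9,10\}$ and $\g$ is not simple.
\end{theorem}

The algebra $\g$ is semisimple. Since $B_1$ has simple spectrum, the diagonal matrices in $\g$ form a Cartan subalgebra, and all weights have multiplicity one. Let $\s$ be the span of the $B_a$. We regard its elements as functions on the non-zero residues modulo $n$. They are odd, that is, $s(-j)=-s(j)$. The space $\s$ is stable under the substitutions $j\mapsto aj$, $a\in(\Z/n)^*$. Furthermore,
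\begin{equation}\label{dim}
\dim\s\geq\varphi(n)/2.
\end{equation}
Indeed, let $\chi$ be an odd character modulo $n$ with conductor $m$. The value of $\sum_a\chi(a)B_a$ at $j=n/m$ is a non-zero multiple of the first Bernoulli number of the associated primitive character. This number is not zero (\cite{wa}, Chapter 4). The functions obtained for different $\chi$ transform by different characters of $(\Z/n)^*$, so they are independent.

The multiplicative function $\varphi(n)n^{-2/3}$ is less than one only for $n=2,3,4,6,10,12,18,24,30,42$, as one sees from its values at prime powers. In particular,
\begin{equation}\label{phi}
\varphi(n)\geq n^{2/3}\qquad\text{if $n>42$, or if $n\geq5$ is odd.}
\end{equation}

\subsection{Simple algebras}
Let $\g$ be simple of rank $r$. By \eqref{dim},
\begin{equation}\label{rank}
\varphi(n)\leq 2r.
\end{equation}
In the case of equality $\s$ is the Cartan subalgebra. The set of weights is then symmetric, so the representation is self-dual.

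The irreducible representations of simple algebras with all weight multiplicities one are known (\cite{ho}, Theorem 4.6.3). Up to duality, they are:
\begin{itemize}
\item the standard representations of the classical algebras;
\item the representations of $G_2$, $C_3$, $E_6$, $E_7$ of dimensions $7$, $14$, $27$, $56$;
\item the spin and half-spin representations;
\item the symmetric and exterior powers of the standard representation of $\mathfrak{sl}_m$.
\end{itemize}
We must exclude all of them except those with image $\mathfrak{sl}_N$ or $\mathfrak{sp}_N$. Orthogonal representations are excluded by assumption.

The representation of $G_2$ is orthogonal. For $C_3$ and $E_7$ we have $\varphi(15)=8$ and $\varphi(57)=36$, contrary to \eqref{rank}. For $E_6$ equality holds in \eqref{rank}, but the representation is not self-dual.

For spin and half-spin representations, $N=2^m$ and $r\leq m+1$. If $m\leq 2$, the image is $\mathfrak{sl}_N$ or $\mathfrak{sp}_N$. If $m=3$, the representation is orthogonal. For $m=4,5$ we have $\varphi(n)=16,20$, and for $m\geq 6$ we have $\varphi(n)>2^{2m/3}>2m+2$ by \eqref{phi}. So \eqref{rank} fails for $m\geq4$.

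Finally, let $\g\cong\mathfrak{sl}_m$ act on ${\rm Sym}^k\C^m$ with $k\geq2$, or on $\Lambda^k\C^m$ with $2\leq k\leq m/2$. Let $x_1<\dots<x_m$ be the eigenvalues of $nB_1$ on $\C^m$. On $\C^N$ the eigenvalues of $nB_1$ are simple and form a progression with difference one. We compare the two smallest of them, and then the two largest.

For ${\rm Sym}^k$ this gives $x_2-x_1=x_m-x_{m-1}=1$. If $m\geq 3$, the equality $x_1+x_m=x_2+x_{m-1}$ produces a multiple eigenvalue. If $m=2$, then \eqref{rank} gives $N=3$ or $N=5$, and the representation is orthogonal.

For $\Lambda^k$ we obtain $x_{k+1}-x_k=x_{m-k+1}-x_{m-k}=1$. If $m\geq 2k+2$, the four indices are distinct, and again there is a multiple eigenvalue. So $k=[m/2]$. For $m=4$ the representation is orthogonal. For $m=5,6$ we have $\varphi(n)=10,12$, contrary to \eqref{rank}. For $m=7$ equality holds in \eqref{rank}, but the representation is not self-dual. For $m\geq 8$, \eqref{phi} gives $\varphi(n)>\binom{m}{k}^{2/3}>2m-2$. This proves Theorem \ref{lie} for simple $\g$.

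\subsection{Non-simple algebras}
If $\g$ is not simple, then $\C^N=V_1\otimes V_2$ with $\dim V_i\geq2$, and the basis vectors are products of weight vectors. Thus $\{1,\dots,N\}$ is identified with a product $I\times J$ in such a way that every $s\in\s$ is {\it additive}. By this we mean that $s=u+v$, where $u$ is a function on $I$ and $v$ is a function on $J$. For $n=5$ the algebra $\g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ is orthogonal. So Theorem \ref{lie} follows from the next lemma.

\begin{lemma}
If such an identification exists with $|I|,|J|\geq2$, then $n\in\{5,9,10\}$.
\end{lemma}

\begin{proof}
{\it Case of even $n$.}
The function $j\mapsto j$ is additive. This gives a factorization of $1+z+\dots+z^{N-1}$ into two polynomials with coefficients $0$ and $1$, whose sets of exponents we identify with $I$ and $J$. Both polynomials are real and have all roots on the unit circle and different from $1$, so they are palindromic. Hence $j\mapsto n-j$ is the product of reflections of $I$ and $J$. We may therefore take $u$ and $v$ odd with respect to these reflections. Since $|I|$ and $|J|$ are odd, both $u$ and $v$ take the value $0$.

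If $u$ or $v$ is identically zero, then the size of every level set of $s$ is divisible by $|I|$ or by $|J|$. So $u$ and $v$ are both non-zero as soon as $s$ has a level set of size prime to $N$.

Suppose that $4\mid n$, and take $s=2(B_{n/2+1}-B_1)$. This function equals $1$ at odd $j<n/2$, equals $-1$ at odd $j>n/2$, and vanishes at even $j$. As $n/4$ is prime to $N$, both $u$ and $v$ are non-zero. Their values are values of $s$, hence integers. Thus $\max s\geq2$, a contradiction.

Suppose that $n=2m$ with $m$ odd, and take $s=2(B_{m+2}-2B_1)$. For even $j$ this function equals $1$ if $j<m$ and $-1$ if $j>m$. For odd $j$ it equals $2$ if $j<m/2$, equals $-2$ if $j>3m/2$, and vanishes otherwise. The value $1$ is taken $(m-1)/2$ times, and this number is prime to $N$. So $u$ and $v$ are both non-zero, and each takes exactly the values $0,\pm1$. Let $u$ take the values $1$ and $0$ respectively $\alpha$ and $\alpha_0$ times, and define $\beta,\beta_0$ similarly for $v$. Counting the points where $s=2$, where $s$ is even, and where $s=1$, we obtain
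$$\alpha\beta\geq\frac{m-1}{4},\qquad 4\alpha\beta+\alpha_0\beta_0=m,\qquad \alpha\beta_0+\alpha_0\beta=\frac{m-1}{2}.$$
Hence $\alpha_0=\beta_0=1$ and $\alpha+\beta=2\alpha\beta$. So $\alpha=\beta=1$ and $n=10$.

\smallskip
\noindent{\it Case of odd $n$.}
For $k\in\Z$ put $d_k=2B_{2^k}-B_{2^{k+1}}+\frac12$, where powers of $2$ are taken modulo $n$. The sequence $d_k(j)$ is the periodic sequence of binary digits of $j/n$, and it determines $j$. Each $d_k$ is additive and takes two values, so it depends on only one of the two coordinates. Let $P$ be the set of those $k$ for which it depends on the first. The digits in $P$ determine the first coordinate, and the remaining digits determine the second. In particular, the least period $r$ of $P$ is at least two.

Call $Q\subseteq\Z$ {\it admissible} if for any $j,j'$ there is a non-zero residue whose digits agree with those of $j$ on $Q$ and with those of $j'$ outside $Q$. The set $P$ is admissible. So are its translates, because multiplication by $2$ shifts the digits. Complements and intersections of admissible sets are admissible. Hence every residue class modulo $r$ is admissible.

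It follows that the set of all digit sequences is the product of its $r$ projections to these classes. Because of the shift, the projections have the same size $b$, so $N=b^r$. The substitution $j\mapsto-j$ changes every digit. It therefore acts on each factor without fixed points, and $b$ is even.

Any two factors are separated by a translate of $P$. Since $\s$ is stable under $j\mapsto 2j$, its elements are additive for the decomposition defined by this translate. So their mixed differences in any two factors vanish. Thus every $s\in\s$ is a sum of $r$ functions of one factor each, and these can be taken odd. Now \eqref{dim} gives
$$\varphi(b^r+1)\leq rb.$$
By \eqref{phi} this implies $b^{2r-3}<r^3$. So $(b,r)$ is one of $(2,2)$, $(2,3)$, $(2,4)$, $(4,2)$, $(6,2)$. The last three pairs give $n=17$ or $n=37$ and violate the displayed inequality. The first two give $n=5$ and $n=9$.
\end{proof}

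\section{Polynomials of degree nine and ten}

For $n=9$ and $n=10$ there do exist product decompositions for which all the $B_a$ are additive. We exclude them by showing that the matrix $A$ in \eqref{sys} would have to respect the decomposition as well.

\begin{proposition}\label{nine}
Let $n\in\{9,10\}$, and let $f$ satisfy the assumptions of Theorem \ref{t1}. Then $\g(f)$ is simple.
\end{proposition}

\begin{proof}
Assume the contrary. Write $G=G(f)$, and let $V$ be the space of solutions of \eqref{sys}. We identify the Picard--Vessiot fields generated by \eqref{y0} and \eqref{yi}. By Proposition \ref{main}, $V$ is a tensor product of irreducible representations of the simple factors of $\g(f)$.

\smallskip
\noindent{\it Step 1. The group $G$ preserves each simple factor.}
The identity component $G^\circ$ does so. The quotient $G/G^\circ$ is the Galois group of a finite extension of $\C(t)$ unramified outside $0$ and $\infty$. This extension is $\C(t^{1/m})$ for some $m$, so each of $\gamma_0$, $\gamma_\infty$ generates $G/G^\circ$. Suppose that they permute the factors non-trivially.

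If $n=10$, then $\gamma_0$ exchanges two tensor factors of dimension three. This implies that $\tr\gamma_0^2=(\tr\gamma_0)^2$. But both traces equal $-1$.

If $n=9$, then $\gamma_0^9=1$, so there are three tensor factors of dimension two, permuted cyclically. Hence there is $g\in{\rm GL}_2$ such that $\tr\gamma_\infty=\tr g$ and $\gamma_\infty^3$ is conjugate to $g\otimes g\otimes g$. In particular, $g$ has finite order. By \eqref{yi}, $-\tr\gamma_\infty$ is the number of distinct critical points of $f$, which is at least two. So there are exactly two critical points, $g=-1$, and $\gamma_\infty^3=-1$. One of the two points has $e\geq3$ and contributes eigenvalues $\zeta$, $\zeta^2$ of $\gamma_\infty$. These cannot both have cube $-1$.

\smallskip
Thus $V=V_1\otimes V_2$, with dimensions $(3,3)$ or $(2,4)$, and every element of $G$ has the form $g_1\otimes g_2$. Let $\sigma$ be the involution of $V\otimes V$ which exchanges the two copies of $V_1$. For a fundamental matrix $Y$, write $\sigma$ in the basis given by the columns of $Y$, and put
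$$X=(Y\otimes Y)\,\sigma\,(Y\otimes Y)^{-1}.$$
This matrix does not depend on $Y$. Since $\sigma$ commutes with $G$, its entries are rational functions of $t$. They have no poles in $\C^*$.

\smallskip
\noindent{\it Step 2. The matrix $X$ has no pole at infinity.}
The commuting operators $\gamma_\infty$ and $e^{\tau C}$ have a common eigenbasis which is the tensor product of bases of $V_1$ and $V_2$. The diagonal entries of $\Lambda$ lie in $(0,1)$, so they are determined by the eigenvalues of $\gamma_\infty$. Hence, after a change of basis commuting with $\Lambda$ and $C$, the columns of $Y_\infty$ form such an eigenbasis. The diagonal entries of $C$ are then $c_{\alpha\beta}=a_\alpha+b_\beta$, and those of $\Lambda$ satisfy
\begin{equation}\label{mix}
\lambda_{\alpha\beta}+\lambda_{\alpha'\beta'}-\lambda_{\alpha\beta'}-\lambda_{\alpha'\beta}\in\{0,\pm1\}.
\end{equation}
Each index $(\alpha,\beta)$ still corresponds to its own pair $(x_0,l)$.

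The $a_\alpha$ are not all equal. Otherwise the system corresponding to ${\rm End}(V_1)$ would be regular singular at $0$ and $\infty$ and non-singular elsewhere, so its Galois group would be commutative. This is impossible, since $\g(f)$ acts irreducibly on $V_1$. Likewise the $b_\beta$ are not all equal.

We claim that all the numbers \eqref{mix} vanish. It is enough to consider the case $a_\alpha\neq a_{\alpha'}$, $b_\beta\neq b_{\beta'}$, since the other cases follow by inserting a third index. Suppose that \eqref{mix} is not zero. After exchanging $\beta$ and $\beta'$ if necessary, we have
\begin{equation}\label{one}
\lambda_{\alpha\beta}+\lambda_{\alpha'\beta'}+(1-\lambda_{\alpha\beta'})+(1-\lambda_{\alpha'\beta})=1.
\end{equation}
Among the four critical values involved, the only possible coincidences are $c_{\alpha\beta}=c_{\alpha'\beta'}$ and $c_{\alpha\beta'}=c_{\alpha'\beta}$, and they cannot both occur. So four or three distinct critical points are involved. Their local degrees satisfy $\sum(e_i-1)\leq 9$. By the Cauchy--Schwarz inequality, the left side of \eqref{one} is at least
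$$\frac1{e_1}+\frac1{e_2}+\frac1{e_3}+\frac1{e_4}\geq\frac{16}{13}\qquad\text{or}\qquad\frac1{e_1}+\frac1{e_2}+\frac{1+2}{e_3}\geq\frac{(2+\sqrt3)^2}{12},$$
respectively. Both bounds exceed one, which proves the claim.

Therefore $\sigma$ commutes with the tensor square of $t^{-\Lambda}e^{tC}$, and $X=(\Psi\otimes\Psi)\sigma(\Psi\otimes\Psi)^{-1}$. So the entries of $X$ are polynomials in $1/t$.

\smallskip
\noindent{\it Step 3. The matrix $X$ is constant.}
Now take $Y=Y_0$. Since $\gamma_0$ has simple spectrum, the columns of $Y_0$ are, up to scalars, the products of eigenvectors in $V_1$ and $V_2$. This arranges the numbers $1,\dots,N$ in a rectangular table. Denote the coordinate vectors by ${\bf e}_i$. Then $\sigma$ sends ${\bf e}_i\otimes{\bf e}_{i'}$ to a non-zero multiple of ${\bf e}_j\otimes{\bf e}_{j'}$, where $i,i'$ and $j,j'$ are the two pairs of opposite corners of a (possibly degenerate) rectangle in the table.

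We have $Y_0=t^{-D}Z$, where $Z=t^D\Phi t^{-D}$. The entries of $D$ differ by less than one, so $Z\to I$ as $t\to+0$. Hence the corresponding entry of $X$ is asymptotic to a non-zero multiple of $t^{(i+i'-j-j')/n}$. As it is a polynomial in $1/t$, we get $i+i'\leq j+j'$. By symmetry,
\begin{equation}\label{tab}
i+i'=j+j'.
\end{equation}
So $\sigma$ commutes with $t^{-D}\otimes t^{-D}$, and $X=(\Phi\otimes\Phi)\sigma(\Phi\otimes\Phi)^{-1}$ is holomorphic at zero. Thus $X=\sigma$ identically.

\smallskip
\noindent{\it Step 4. Comparison of coefficients.}
By Step 3, $\sigma$ commutes with $Y_0\otimes Y_0$. By \eqref{sys}, it then commutes with $A\otimes I+I\otimes A$. Since $\sigma$ fixes ${\bf e}_i\otimes{\bf e}_i$, it fixes $A{\bf e}_i\otimes{\bf e}_i+{\bf e}_i\otimes A{\bf e}_i$. Call two numbers {\it aligned} if they lie in the same row or the same column of the table. If $i'$ is not aligned with $i$, then $\sigma$ sends ${\bf e}_{i'}\otimes{\bf e}_i$ to a multiple of ${\bf e}_j\otimes{\bf e}_{j'}$ with $j,j'\neq i$. Hence $A_{i'i}=0$. In view of \eqref{sys},
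\begin{equation}\label{van}
c_{ij}=0\quad\text{if $i$ and $n-j$ are not aligned},\qquad 1\leq i,j\leq N.
\end{equation}

Let $k$ be as in Lemma \ref{coef}. By \eqref{van}, any two numbers in the table which differ by $n-k$ are aligned. Up to transposition and the order of rows and columns, only four tables satisfy \eqref{tab}. They are listed below, with all values of $k$ permitted by this condition. For each $k$ we give two coefficients $c_{i,2k-i}$, $i\leq k$, which vanish by \eqref{cin} or \eqref{van}.
$$
\begin{array}{c|c|c|c}
n&\text{rows of the table}&k&\text{vanishing coefficients}\\ \hline
10&(1,2,3),\ (4,5,6),\ (7,8,9)&4&c_{2,6},\ c_{3,5}\\
&&7&c_{4,10},\ c_{5,9}\\ \hline
9&(1,3,5,7),\ (2,4,6,8)&3&c_{1,5},\ c_{2,4}\\
&&5&c_{1,9},\ c_{3,7}\\
&&7&c_{5,9},\ c_{6,8}\\ \hline
9&(1,2,5,6),\ (3,4,7,8)&5&c_{1,9},\ c_{3,7}\\ \hline
9&(1,2,3,4),\ (5,6,7,8)&5&c_{1,9},\ c_{5,5}
\end{array}
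$$
Every line contradicts Lemma \ref{coef}.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{main}, the algebra $\g(f)$ is irreducible and contains the $B_a$. If $f$ is not linearly equivalent to an odd polynomial, then $\g(f)$ preserves no non-zero bilinear form. Otherwise it preserves an alternating form by Corollary \ref{odd}, and by Schur's lemma it preserves no non-zero symmetric one. In both cases Theorem \ref{lie} applies. Its last alternative is excluded by Proposition \ref{nine}. So $\g(f)$ is $\mathfrak{sl}_N$ in the first case and $\mathfrak{sp}_N$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $H$ be ${\rm Sp}_N$ or ${\rm SL}_N$, the complexification of $K$. Apply Theorem \ref{katz} with $R=\Z$. By Theorem \ref{t1}, for large $p$ both $G_{\rm geom}$ and $G_{\rm arith}$ lie between $H$ and its normalizer $\C^*H$.

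Consider the sheaf ${\mathcal G}=(\cF\otimes\cF^\vee)^{\otimes k}$. It is pure of weight zero, and its trace at $a$ is $|W(a;p)|^{2k}$. Scalars act trivially on it. Hence its geometric coinvariants are the coinvariants of $H$. They have dimension $M=\int_K|\tr g|^{2k}dg$, and $G_{\rm arith}$ acts trivially on them. So the trace of Frobenius on $H^2_c$ equals $Mp$.

The sheaf ${\mathcal G}$ is tame at zero and has slopes at most one at infinity. The Euler--Poincar\'e formula therefore gives $\dim H^1_c\leq M+N^{2k}$. By \cite{de}, the eigenvalues of Frobenius on $H^1_c$ have absolute value at most $\sqrt p$. The trace formula now gives the required estimate. Since $|W(a;p)|\leq N$, convergence of the moments implies convergence of the distributions.
\end{proof}

\noindent{\bf Remarks.} The assumptions on $f$ in Theorem \ref{t1} are necessary. If $n\geq4$ and $f$ is decomposable, or linearly equivalent to $x^n$ or $T_n$, then $(f(x)-f(y))/(x-y)$ is reducible. The count of points in \eqref{m2} then shows that $G_{\rm geom}$, and hence $\g(f)$, is reducible. Thus Theorem \ref{t1} describes all polynomials of degree at least four for which $\g(f)$ is irreducible.

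We have not determined $\g(f)$ for decomposable $f$. Also, the proof gives no explicit bound for the primes excluded by Theorem \ref{katz}.

\end{document}
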